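\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\overlap}{\mathsf{overlap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}

\title{Matching Random Geometric Graphs: the Case of Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when two correlated random geometric graphs of fixed dimension $d\ge2$ can be matched. The latent data are $n$ Gaussian points and a shuffled copy of them, perturbed by Gaussian noise of level $\sigma$. For each of the two clouds we observe only which pairs of points are within distance $r=O(1)$. We prove that a positive fraction of the hidden correspondence can be recovered if and only if the graphs are above the continuum percolation threshold and $\sigma=O(n^{-1/d})$. All but a vanishing fraction can be recovered if and only if the average degree diverges, however slowly, and $\sigma=o(n^{-1/d})$. For $d\ge3$, perfect recovery is possible when $\sigma=o(n^{-2/d})$ and $r$ exceeds the connectivity radius by any fixed factor larger than one, and both conditions are sharp. For $d=2$ it is impossible even without noise. Every threshold is attained in time $O(n^3)$. In particular, the noise levels that \cite{WWXY22} found for fully observed distances can be tolerated with one bit per pair, and partial recovery remains possible when the two graphs share an arbitrarily small constant fraction of their edges.
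\end{abstract}

\section{Introduction}

In graph matching one sees two correlated graphs and tries to identify which vertex of the first corresponds to which vertex of the second. For correlated \ER{} graphs, the conditions under which some, most, or all of the vertices can be identified are now well understood \cite{GML21,WXY22,DD23}. Much less is known for spatial networks, whose edges record the proximity of unobserved positions and are therefore strongly dependent.

Wang, Wu, Xu and Yolou \cite{WWXY22} proposed a family of geometric models for this problem. In low dimensions they solved the case where all pairwise distances or inner products are observed, and left the random geometric graph as an open problem. Huang, Jiao, Li and Li \cite{HJLL26} recently gave an efficient algorithm for dense random geometric graphs whose dimension is at least a large power of $\log n$. They name fixed dimension and sparse graphs as two open directions. The present paper solves the problem in every fixed dimension $d\ge2$, from bounded average degree to constant edge density.

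\subsection{Model}

We use the model of \cite{WWXY22}. Let $X_i,Z_i$, $i\in[n]$, be independent $\mathcal N(0,I_d)$ vectors, let $\pi^*$ be an independent uniform permutation of $[n]$, and put
\[
Y_i=X_{\pi^*(i)}+\sigma Z_i .
\]
The observations are the graphs with adjacency matrices
\[
A_{ij}=\mathbf 1\{|X_i-X_j|\le r\},\qquad B_{ij}=\mathbf 1\{|Y_i-Y_j|\le r\},\qquad i\ne j .
\]
Throughout, $d\ge2$ is fixed, and the known parameters $\sigma\ge0$ and $0<r=O(1)$ may depend on $n$. An estimator is a permutation $\hat\pi$ computed from $(A,B)$, possibly with randomization. Write $\overlap(\hat\pi,\pi^*)$ for the fraction of indices $i$ with $\hat\pi(i)=\pi^*(i)$. The estimator achieves
\begin{itemize}
\item \emph{partial recovery} if its overlap exceeds a positive constant with high probability;
\item \emph{almost perfect recovery} if its overlap tends to one in probability;
\item \emph{perfect recovery} if $\hat\pi=\pi^*$ with high probability.
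\end{itemize}

The answers involve two classical thresholds. Add the origin to a Poisson process of intensity $t$ in $\R^d$, and join points at distance at most one. Let $\theta(t)$ be the probability that the origin lies in an infinite component, and let $\lambda_c=\inf\{t:\theta(t)>0\}\in(0,\infty)$; see \cite{Pen03}. Define
\[
\lambda=(2\pi)^{-d/2}\,nr^d,\qquad r_*=\frac{(d-1)\log\log n}{\sqrt{2\log n}} .
\]
Thus $\lambda$ is the intensity at the center of the Gaussian cloud when $r$ is the unit of length, and the average degree of $A$ is of order $\lambda$. The radius $r_*$ is the one at which $A$ becomes connected \cite{Pen98}.

\subsection{Main results}\label{sec:main}

If the coordinates themselves are observed, almost perfect recovery is possible exactly when $\sigma=o(n^{-1/d})$, and perfect recovery exactly when $\sigma=o(n^{-2/d})$ \cite{DCK19,KNW22,WWXY22}. To reach these limits from the graphs, one might try to reconstruct both clouds and then align them. This calls for global position estimates at the scale of the spacing between points, which is delicate in a very sparse graph. Our algorithm never estimates positions. It describes each vertex by its rough distances to a few rare clumps of points, and does so at many scales.

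Let $R=rn^{1/d}$, and let $\Gamma_H(u)$ be the closed neighborhood of $u$ in $H\in\{A,B\}$. Put
\[
S_H(u,v)=\frac{|\Gamma_H(u)\,\triangle\,\Gamma_H(v)|}{R^{d-1}}\quad\text{if }v\in\Gamma_H(u),\qquad S_H(u,v)=\infty\quad\text{otherwise}.
\]
Fix $\gamma=1/20$ and $\eps=1/(1000d^2)$. Given a parameter $L_0\ge2$, a \emph{scale} is a power of two $L\in[L_0,n^\eps]$. It is \emph{short} if $L\le R^\eps$ and \emph{long} if $L\ge R^{1/\eps}$. It is \emph{admissible} if it is short, or if it is long and $\log L\notin[R^{1/2},R^{1/\eps}]$. We measure distances by $D_H=S_H$ at short scales and by $D_H=R\cdot\dist_H$ at long scales, where $\dist_H$ is the graph distance. At each admissible scale the algorithm runs the following test.
\begin{enumerate}
\item Let $K$ be the least positive integer with $K\log K\ge(d-\gamma)\log L$. A vertex $u$ is a \emph{hub} of $H$ if $S_H(u,v)\le1$ for at least $K$ vertices $v$.
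\item The \emph{signature} of $i$ in $H$ is the multiset $\Sigma_H(i)=\{D_H(i,u):u\text{ a hub of }H,\ D_H(i,u)\le L\}$.
\item Let $w=L^{3/4}$. The pair $(i,j)$ \emph{passes} if each of $\Sigma_A(i)$ and $\Sigma_B(j)$ has at most $L^{2\gamma}$ elements, and each has at least $L^{\gamma/2}$ elements within $3w$ of an element of the other.
\end{enumerate}
A pair is \emph{compatible} if it passes at every admissible scale. We turn the compatible pairs into a matching in one of two ways.
\begin{itemize}
\item \emph{Random rounding.} Give the compatible pairs independent uniform priorities. Keep a pair if it beats every other compatible pair with the same $A$-vertex or the same $B$-vertex.
\item \emph{Nearest-neighbor rounding.} Let $\mathbf t_H(u)$ list, in order, the two smallest values of $S_H(u,v)$ over $v\ne u$. Assign to $i$ the compatible $j$ that minimizes $|\mathbf t_A(i)-\mathbf t_B(j)|$.
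\end{itemize}
Conflicts are resolved, and the result is completed to a bijection, arbitrarily.

\begin{theorem}[Partial and almost perfect recovery]\label{thm:main}
The algorithm runs in time $O(n^3)$ and has the following guarantees.
\begin{enumerate}[(i)]
\item If $\liminf\lambda>\lambda_c$ and $\sigma=O(n^{-1/d})$, then random rounding with a large enough constant $L_0$ achieves partial recovery.
\item If $\lambda\to\infty$ and $\sigma=o(n^{-1/d})$, then nearest-neighbor rounding with a suitable slowly growing $L_0$ achieves almost perfect recovery.
\end{enumerate}
\end{theorem}

Two features of this result deserve comment.
\begin{itemize}
\item Part (i) allows $\sigma=sn^{-1/d}$ for any constant $s$. For fixed $\lambda$, only a fraction $O(s^{-d})$ of the edges of $A$ is then present in $B$, so the common edges can form a graph of arbitrarily small average degree. For \ER{} graphs, partial recovery is impossible once this average degree is at most one \cite{GML21}. In the geometric model it suffices that each graph percolates separately.
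\item Part (ii) imposes no rate on either limit and no relation between them. Average degree $\log\log\log n$ gives the same noise threshold as exact knowledge of the coordinates.
\end{itemize}

Perfect recovery must also handle the closest pairs of points and the outskirts of the cloud. For this we use a different algorithm. Let $\tau>0$ be a small constant and $\delta=n^{-0.9/d}$. Put $V_A=\{i:\deg_Ai\ge2\tau R^d\}$ and $V_B=\{j:\deg_Bj\ge\tau R^d\}$.
\begin{enumerate}
\item Call $j\in V_B$ \emph{similar} to $i\in V_A$ if for every $u$ with $S_A(i,u)\le\log n$ there is a $v$ with $|S_A(i,u)-S_B(j,v)|\le\delta$. If exactly one $j$ is similar to $i$, match the two and call $i$ a \emph{seed}.
\item Process the other vertices $i$ of $A$ in decreasing order of degree. Match $i$ to an unmatched $j$ that minimizes the number of already matched pairs $(u,v)$ with $A_{iu}\ne B_{jv}$.
\end{enumerate}

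\begin{theorem}[Perfect recovery]\label{thm:perfect}
If $d\ge3$, $\liminf r/r_*>1$ and $\sigma=o(n^{-2/d})$, then this algorithm achieves perfect recovery in time $O(n^3)$.
\end{theorem}

Our last result shows that none of these thresholds can be improved, at any computational cost.

\begin{theorem}[Impossibility results]\label{thm:neg}
The following hold for every estimator $\hat\pi$.
\begin{enumerate}[(i)]
\item If $\limsup\lambda\le\lambda_c$ or $\sigma n^{1/d}\to\infty$, then $\E\,\overlap(\hat\pi,\pi^*)\to0$.
\item If $\lambda=O(1)$ or $\sigma=\Omega(n^{-1/d})$, then $\limsup\E\,\overlap(\hat\pi,\pi^*)<1$.
\item If $d=2$, or $\limsup r/r_*<1$, or $\sigma=\Omega(n^{-2/d})$, then $\limsup\Prob\{\hat\pi=\pi^*\}<1$.
\end{enumerate}
\end{theorem}

The assertions about $\sigma$ in (ii) and (iii) are due to \cite{WWXY22}. Theorem~\ref{thm:neg} also applies along subsequences, so the conditions of Theorem~\ref{thm:main} are necessary and sufficient. For perfect recovery only the boundary case $\liminf r/r_*=1$ is left undecided. In summary:
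\begin{center}
\begin{tabular}{l|l|l}
Recovery & Condition on the graphs & Condition on the noise\\\hline
partial & percolation: $\liminf\lambda>\lambda_c$ & $\sigma=O(n^{-1/d})$\\
almost perfect & diverging degree: $\lambda\to\infty$ & $\sigma=o(n^{-1/d})$\\
perfect & connectivity: $\liminf r/r_*>1$, and $d\ge3$ & $\sigma=o(n^{-2/d})$
\end{tabular}
\end{center}
In each row, the threshold for the graphs is the one that applies without noise, and the threshold for the noise is the one that applies when the coordinates are observed.

\section{Outline of proofs}

\subsection{Positive results}

Theorem~\ref{thm:main} is proved in Appendices~\ref{app:dist} and~\ref{app:hubs}. Take $n^{-1/d}$ as the unit of length, so that the points have intensity of order one and the noise moves a typical point by $O(1)$. The argument has three ingredients.
\begin{enumerate}
\item \emph{Rare clumps survive the noise at negligible cost.} A hub is essentially a clump of $K$ points in a bounded region, an event of probability $e^{-K\log K+O(K)}$. Requiring that the noise barely moves any of these points costs a further factor $e^{-O(K)}$, which is only $L^{-o(1)}$. A ball of radius $L$ therefore contains roughly $L^\gamma$ hubs of each graph, and $L^{\gamma-o(1)}$ hubs common to both. This holds even if most edges are destroyed.
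\item \emph{Distances are accurate to a power of the scale.} Up to an error $L^{3/4}$, both $D_A$ and $D_B$ equal the same deterministic function of the latent displacement. At long scales this is a concentration estimate for graph distance in supercritical percolation. The shortest paths in $A$ and $B$ need not share any edge.
\item \emph{Chance agreement is very unlikely.} For a false pair to pass, many hubs near $i$ must fall in a few thin shells prescribed by the signature of $j$. If $i$ and $j$ are at least $L^3$ apart, this has probability at most $\exp(-L^c)$. One scale thus removes all false candidates at distances from $L^3$ to $\exp(L^{c_1})$. Together the scales remove all candidates beyond a constant distance, and their failure probabilities are summable.
\end{enumerate}
A guess among the boundedly many remaining candidates gives partial recovery. When the degree diverges, $S_H$ resolves distances below the typical spacing, and two nearest-neighbor distances identify the right candidate.

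Theorem~\ref{thm:perfect} is proved in Appendix~\ref{app:perfect}. The first step makes no errors and matches all but $n^{1/5}$ of the vertices near the origin. Sorting by degree essentially sorts by distance from the origin. Hence each later vertex can be recognized from its adjacencies to vertices that lie further in and are already matched.

\subsection{Negative results}

Theorem~\ref{thm:neg} is proved in Appendix~\ref{app:neg}. The posterior law of $\pi^*$ is invariant under the automorphisms of $A$. Small components, isolated vertices and, in the plane, pairs of vertices with identical neighborhoods supply the automorphisms we need. The condition on $\sigma$ for partial recovery comes from a switching argument: if $\sigma\gg n^{-1/d}$, the partner of a typical vertex can be exchanged with any of a diverging number of others at a bounded cost in likelihood.

\section{Discussion}

\paragraph{Other links and growing dimension.}
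Our results concern the indicator link and fixed $d$. With a smooth link, and in the random dot product graph, the edges carry noise of their own, and the thresholds may differ. The range in which $d$ grows more slowly than $\log n$ is not covered either.

\paragraph{The optimal overlap.}
Suppose $\lambda>\lambda_c$ and $\sigma n^{1/d}$ are constants. Theorems~\ref{thm:main} and~\ref{thm:neg} show that the best expected overlap is bounded away from zero and one. We do not determine its value.

\paragraph{Practical algorithms.}
The constants in the hub algorithm were chosen to simplify the proofs. The resulting $L_0$ is enormous, and the overlap guaranteed by Theorem~\ref{thm:main}(i) is tiny. We make no claim about performance at realistic sample sizes.

\appendix

\section{Further related work}

\paragraph{Matching point clouds.}
The problem with observed coordinates was studied in \cite{DCK19,KNW22}. The problem with observed Gram matrices, also called Procrustes matching, was solved for $d=o(\log n)$ in \cite{WWXY22}. A spectral algorithm for it was analyzed in \cite{GL24}, and high dimensions were treated in \cite{EGMM24,NSX26}. All of these works assume real-valued observations.

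\paragraph{Matching geometric graphs.}
The closest work on binary observations is \cite{HJLL26}. It achieves perfect recovery in polynomial time for dense spherical graphs with fixed latent correlation and $d\ge(\log n)^C$. It also reports a companion result that locates the information-theoretic threshold up to constants in such dimensions. The paper \cite{LA24} considers a different model, in which noisy vertex features are observed along with the graphs.

\paragraph{Vertex signatures.}
Identifying vertices through their relation to exceptional vertices goes back to \cite{BES80}, and was adapted to correlated graphs in \cite{DCKG19}. Signatures made of distances or degrees appear in \cite{Bol82,DMWX21,HK23}. Our signatures belong to this tradition, but the hubs are never matched to each other, and most hubs of one graph may be absent from the other. Symmetries of small components were used to rule out partial recovery in \cite{GML21}.

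\paragraph{Distances in geometric graphs.}
Graph distances and counts of common neighbors were used to reconstruct positions in \cite{DMM20,DDHM22}. Large deviations for graph distance in continuum percolation were proved in \cite{YCG11}. Appendix~\ref{app:dist} uses established methods, in particular the device of adding expensive shortcuts, which we take from \cite{GM10}. We give proofs because we need bounds that are uniform as the degree diverges.

\section{Estimating latent distances}\label{app:dist}

\subsection{Conventions and Poisson comparison}

In Appendices~\ref{app:dist}--\ref{app:perfect} we give each vertex of $B$ the label of its partner, so that $\pi^*$ is the identity. Let $f$ be the standard Gaussian density and let $\Ball(z,t)$ denote a Euclidean ball. Set
\[
x_u=n^{1/d}X_u,\qquad y_u=n^{1/d}Y_u=x_u+sZ_u,\qquad s=\sigma n^{1/d}=O(1).
\]
Edges now join points within distance $R=O(n^{1/d})$, and the $x$-points have intensity $\varphi(z)=f(z/n^{1/d})$. We have $R\ge1$, because $\lambda>\lambda_c$ and $\lambda_c\ge1/\mathrm{vol}\,\Ball(0,1)$ by comparison with a branching process.

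A \emph{cell} is a cube $Q$ of the unit grid, and $q$ denotes its center. The cell is \emph{central} if $|q|\le bn^{1/d}$. Here $b>0$ is a constant such that $R^d\varphi(q)\ge\lambda_1$ for all central cells and some constant $\lambda_1>\lambda_c$. Such a $b$ exists if $\liminf\lambda>\lambda_c$, and any $b$ will do if $\lambda\to\infty$. Our statements about short scales do not use $\lambda_1$, so they hold for every constant $b$.

The constants $C,c>0$ may depend on $d,b,\lambda_1$ and the upper bounds on $r$ and $s$. We assume that $n$ and $L_0$ are large in terms of these quantities. At scale $L$, an event is \emph{rare} if its probability is at most $\exp(-L^c)$. A union of $\exp(L^{c'})$ rare events is rare when $c'$ is small enough. We often use the Chernoff bound $\Prob\{V\ge t\}\le2^{-t}$ for $t\ge6\E V$, valid when $V$ is Poisson or a sum of independent indicators.

Fix a central cell and a scale $L$. A vertex is \emph{inside} if $|x_u-q|\le2L^2$, and \emph{outside} otherwise. In the \emph{homogeneous model} $\Prob_q$, the $x$-points form a Poisson process on $\R^d$ of constant intensity $\varphi(q)$, and $y_u=x_u+sZ_u$ as before. The $y$-points then form a Poisson process of the same intensity.

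\begin{lemma}\label{lem:poisson}
Let $(E_\alpha)$ be a family of events, each determined by the unlabeled pairs $(x_u,y_u)$ that have a member in $\Ball(q,L^2)$. Suppose $\sup_\alpha\Prob_q(E_\alpha)\le\exp(-L^c)$. If the index $\alpha$ is chosen as a function of the outside vertices, then $E_\alpha$ is rare in the original model.
\end{lemma}

\begin{proof}
In both models it is rare that an outside vertex has $y_u\in\Ball(q,L^2)$. So we may evaluate all the events on the inside vertices alone. Let $N$ be their number, with mean $m$ under $\Prob_q$ and $m'$ under $\Prob$. Both means are $O(L^{2d})$, so $N>L^{3d}$ is rare. On $\{N=k\}$ with $k\le L^{3d}$, the density of the inside configuration under $\Prob$ relative to $\Prob_q$ is at most
\[
e^m\Big(1-\frac{m'}n\Big)^{n-k}\prod_{u\text{ inside}}\frac{\varphi(x_u)}{\varphi(q)}
\le\exp\Big(|m-m'|+\frac{km'}n+CkL^2n^{-1/d}\Big)\le C,
\]
since $|m-m'|\le CL^{2d+2}n^{-1/d}$ and $L\le n^\eps$. Given which vertices are inside, the inside and outside configurations are independent. Hence $\Prob(E_\alpha,N=k)\le C\exp(-L^c)$ also for the random index. Now sum over $k\le L^{3d}$.
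\end{proof}

\subsection{Neighborhood differences}

Define
\[
\|v\|_q=\int_{\mathbb S^{d-1}}|\langle\xi,v\rangle|\,\varphi(q+R\xi)\,d\xi .
\]
For $|q|=O(n^{1/d})$ this is a norm with $c|v|\le\|v\|_q\le C|v|$, and $|\|v\|_q-\|v\|_{q'}|\le Cn^{-1/d}|q-q'||v|$.

\begin{lemma}\label{lem:short}
Let $|q|=O(n^{1/d})$ and let $R$ be large. The following hold for all $u$ with $|x_u-q|\le R^{1/30}$.
\begin{enumerate}[(a)]
\item Except with probability $\exp(-R^c)$, every $v$ with $|x_v-q|\le R^{1/30}$ satisfies
\[
\big|S_A(u,v)-\|x_u-x_v\|_q\big|\le
\begin{cases}CR^{-2/5},&d=2,\\ CR^{-14/15},&d\ge3.\end{cases}
\]
\item Except with probability $\exp(-cR)$, every $v$ with $|x_u-x_v|\ge1$ satisfies $S_A(u,v)\ge c|x_u-x_v|$.
\end{enumerate}
The same holds for $B$ and the $y$-points. Part (b) also holds in the homogeneous model.
\end{lemma}

\begin{proof}
Condition on two adjacent points $x_u,x_v$ and put $e=x_v-x_u$. Then $R^{d-1}S_A(u,v)$ is binomial. Its mean is $1-2/n$ times the integral of $\varphi$ over $\Ball(x_u,R)\triangle\Ball(x_v,R)$. This is at least $cR^{d-1}|e|$, so for this pair (b) fails with probability at most $\exp(-cR^{d-1})$.

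For (a), put $\rho=R^{1/30}$. In polar coordinates around $x_u$, the second ball has radial function $R+\langle\xi,e\rangle+O(\rho^2/R)$. Between the two spheres, in direction $\xi$, we have $\varphi=\varphi(q+R\xi)+O(\rho/R)$. Hence the conditional mean of $S_A(u,v)$ is $\|e\|_q+O(\rho^2/R)$. The binomial has mean $O(\rho R^{d-1})$. By Bernstein's inequality it deviates from its mean by more than $\rho R^{(d-1)/2}$ with probability at most $2e^{-c\rho}$. The total error is $O(\rho^2/R+\rho R^{-(d-1)/2})$, as required.

The expected number of relevant pairs is polynomial in $R$, so a union bound proves both parts. The $y$-points are independent with intensity $\varphi+O(\sigma^2)=\varphi+O(R^{-2})$, and the same proof applies. In the homogeneous model the count is Poisson instead of binomial.
\end{proof}

\subsection{Graph distances}

In the next lemma, points of a Poisson process are joined when they are within distance one. Let $\Lambda(z,t)=z+[-t,t]^d$, and measure diameters in the sup norm. Let $U(z,\ell)$ be the event that $\Lambda(z,\ell)$ contains a path of diameter at least $\ell$, and that any two paths of diameter at least $\ell$ in $\Lambda(z,3\ell)$ are connected within $\Lambda(z,4\ell)$.

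We use the following consequence of a theorem of Penrose and Pisztora \cite{PP96}; see also \cite[Chapter 10]{Pen03}. Fix an intensity above $\lambda_c$ and $a>0$. With probability tending to one as $t\to\infty$, the graph induced on $\Lambda(0,t)$ has a component that comes within distance one of every face, and no other component has diameter at least $at$. In particular, $\Prob(U(0,\ell))\to1$ as $\ell\to\infty$.

\begin{lemma}\label{lem:unique}
Uniformly over intensities in $[\lambda_1,\infty)$ and over powers $\ell$ of $100$, the event $U(0,\ell)$ fails with probability at most $C\exp(-\ell^c)$.
\end{lemma}

\begin{proof}
Let $p(\ell)$ be the failure probability. We first show that $p(100\ell)\le C_*p(\ell)^2$, with $C_*$ depending only on $d$. Consider the sites $z\in\ell\Z^d\cap\Lambda(0,396\ell)$. Events $U(z,\ell)$ at sites more than $8\ell$ apart in the sup norm are independent. So except with probability $C_*p(\ell)^2$, all sites where the event fails lie in one cube $\Lambda^*$ of side $8\ell$.

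Since $d\ge2$, the sites outside $\Lambda^*$ form a connected subset of the lattice. For each such site $z$, choose a path of diameter at least $\ell$ in $\Lambda(z,\ell)$. The paths of neighboring sites are connected within $\Lambda(z,4\ell)$, so all chosen paths are connected within $\Lambda(0,400\ell)$. Any path of diameter at least $100\ell$ in $\Lambda(0,300\ell)$ has a vertex at sup distance more than $\ell$ from $\Lambda^*$. If $z$ is the nearest site to that vertex, the path has a subpath of diameter at least $\ell$ in $\Lambda(z,3\ell)$. It is therefore connected to the chosen paths. Applying the same connectivity argument to the sites in $\Lambda(0,96\ell)$ gives a path of diameter at least $100\ell$ in $\Lambda(0,100\ell)$. Thus $U(0,100\ell)$ holds.

Consequently $C_*p(\ell_0)<1/2$ implies $C_*p(100^k\ell_0)\le2^{-2^k}$ for all $k$. Each intensity above $\lambda_c$ admits such an $\ell_0$, and by continuity the same $\ell_0$ works for nearby intensities. For all large intensities $\ell_0=100$ works, because with probability close to one every cube of a fine subdivision of $\Lambda(0,400)$ is occupied. Compactness of $[\lambda_1,\infty]$ finishes the proof.
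\end{proof}

At a long scale $L$, let $\ell$ be the largest power of $100$ not exceeding $L^\eps$. A vertex is \emph{large} in $A$ (or in $B$) if its component contains a vertex at sup distance at least $R\ell$ from it, in the corresponding cloud. At a short scale we call every vertex large. Recall that $w=L^{3/4}$.

\begin{lemma}\label{lem:ruler}
Let $Q$ be a central cell and let $L$ be a short or long scale. There are a constant $C_1$ and a deterministic function $G$ on $\Ball(q,C_1L)$ such that
\begin{equation}\label{eq:G}
\begin{gathered}
|G(z)-G(z')|\le w\quad\text{whenever }|z-z'|\le1,\\
\{z:|G(z)-t|\le5w\}\text{ meets at most }CL^{d-1}w\text{ cells, for every }t.
\end{gathered}
\end{equation}
Outside a rare event, the following hold for every $i$ with $x_i\in Q$ and every $u$.
\begin{enumerate}[(a)]
\item If $D_A(i,u)\le L$, then $|x_u-q|\le C_1L$ and $|D_A(i,u)-G(x_u)|\le w$.
\item If $i$ and $u$ are large in $A$ and $|x_u-q|\le L^{1-2d\eps}$, then $D_A(i,u)\le L$.
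\item If $L$ is long and $i$ is large in $A$, then $i$ is also large in $A$ at scale $2L$.
\end{enumerate}
The same statements hold for $B$ and $y_u$, with the same function $G$.
\end{lemma}

\begin{proof}
Outside a rare event, both $x_i$ and $y_i$ are within $L^\eps$ of $q$ for all such $i$. We use nothing else about $i$, so it suffices to treat $A$. At a short scale, take $G(z)=\|z-q\|_q$ and apply Lemma~\ref{lem:short}.

Let $L$ be long, so that $1\le R\le L^\eps$. All events below depend only on points in $\Ball(q,L^2)$, so by Lemma~\ref{lem:poisson} we may work in the homogeneous model. Move $q$ to the origin and divide all lengths by $R$. The intensity is now at least $\lambda_1$. Put $\rho=C_1L/R$, where $C_1\ge2$.

\emph{Step 1: a crude bound.} By Lemma~\ref{lem:unique}, outside a rare event $U(z,\ell)$ holds for all $z\in\ell\Z^d\cap\Lambda(0,2L^{3/2}/R)$. Any two large vertices $u,v$ in $\Lambda(0,L^{3/2}/R)$ are then connected within a union of $O(1+|x_u-x_v|/\ell)$ cubes of side $8\ell$. A shortest path within any region has at most two vertices in each set of Euclidean diameter one. Therefore
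\begin{equation}\label{eq:crude}
\dist(u,v)\le C\ell^d(1+|x_u-x_v|/\ell).
\end{equation}
Since there are large vertices near every site, this also proves (c).

\emph{Step 2: shortcuts.} Let $J=C_2\ell^d$ for a large integer constant $C_2$. A \emph{chain} is a finite sequence of points of $\R^d$ with steps of length at most one. A step costs $1$ if it is an edge of the graph, and $J$ otherwise. Let $T(z,z')$ be the least cost of a chain from $z$ to $z'$. This is a metric, and
\[
|z-z'|\le T(z,z')\le J\lceil|z-z'|\rceil .
\]
In particular, optimal chains between points of $\Ball(0,2\rho)$ stay in $\Ball(0,CJ\rho)\subset\Lambda(0,L^{3/2}/R)$.

On the event of Step 1, $T$ equals $\dist$ on large vertices in $\Ball(0,\rho)$. To see this, cut an optimal chain at its large vertices, and suppose that some piece has $k\ge1$ steps of cost $J$. Each maximal run of edges in this piece contains a vertex that is not large, so it has diameter at most $2\ell$. The ends of the piece are thus within $Ck\ell$ of each other. By \eqref{eq:crude} they are joined by a path of length at most $C\ell^dk<Jk$, contradicting optimality.

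\emph{Step 3: concentration.} Talagrand's inequality \cite{Tal95} states that on a product probability space,
\[
\Prob(E)\,\Prob\{d_T(\cdot,E)\ge t\}\le e^{-t^2/4},\qquad
d_T(\omega,E)=\sup_{|\alpha|=1}\,\inf_{\omega'\in E}\sum_{k:\,\omega_k\ne\omega'_k}\alpha_k .
\]
Fix $|z|\le2\rho$, and view $T=T(0,z)$ as a function of the restrictions of the process to finitely many unit cubes. Changing one cube changes $T$ by at most $CJ$, since an optimal chain can be rerouted directly from its first point in that cube to its last. If $T(\omega)\le t$, let $I$ be the set of at most $CJL$ cubes visited by an optimal chain. Any $\omega'$ that differs from $\omega$ in $k$ cubes of $I$, and arbitrarily elsewhere, has $T(\omega')\le t+CJk$. Taking $\alpha$ constant on $I$ and zero elsewhere gives
\[
\Prob\{T\le t\}\,\Prob\{T\ge t+a\}\le\exp\big(-ca^2/(J^3L)\big).
\]
By isotropy the smallest median of $T(0,z)$ has the form $g(|z|)$, and $|g(t)-g(t')|\le J\lceil|t-t'|\rceil$. Take $a=L^{2/3}$, recall that $J\le CL^{d\eps}$, and apply a union bound over integer points. Outside a rare event,
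\begin{equation}\label{eq:conc}
|T(0,z)-g(|z|)|\le2L^{2/3}\qquad\text{for all }|z|\le\rho .
\end{equation}

\emph{Step 4: growth of $g$.} Let $t<t'\le\rho$ and take any configuration satisfying \eqref{eq:conc}. An optimal chain from $0$ to a point of norm $t'$ passes through a point with norm in $(t-1,t]$, and the rest of the chain costs at least $t'-t$. Hence
\begin{equation}\label{eq:growth}
g(t')\ge g(t)+(t'-t)-5L^{2/3}.
\end{equation}

Return to the previous units and set $G(z)=Rg(|z-q|/R)$. The first part of \eqref{eq:G} holds since $RJ\le w$. By \eqref{eq:growth}, the set in the second part lies in a spherical shell of thickness $11w$.

If $D_A(i,u)\le L$, then $|x_u-q|\le2L$. If moreover $i$ is large, then its component is the one found in Step 1, so $u$ is large too. Step 2 and \eqref{eq:conc} then give $|D_A(i,u)-G(x_u)|\le3RL^{2/3}\le w$. If $i$ is not large, its component lies in a cube of side $2R\ell$, and both $D_A(i,u)$ and $G(x_u)$ lie in $[0,w]$. This proves (a). Finally, under the hypothesis of (b), Step 2 gives $D_A(i,u)\le CJL^{1-2d\eps}\le L$.
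\end{proof}

\section{Analysis of hub signatures}\label{app:hubs}

\subsection{Counting hubs}

Let $L$ be admissible. The definition of $K$ gives $K\sim(d-\gamma)\log L/\log\log L$ as $L\to\infty$. So for every constant $a>0$,
\begin{equation}\label{eq:K}
a^K/K!=L^{-d+\gamma+o(1)}.
\end{equation}
By Lemma~\ref{lem:short}(b) there is a constant $C_3$ such that, on the event described there, $S_H(u,v)\le1$ forces the two points to be within distance $C_3$. Call a vertex \emph{crowded} in one of the clouds if at least $K$ points of that cloud lie within $C_3$ of it. At short scales, \emph{marked} will mean crowded. At long scales it will mean being a hub. In both cases, whether a vertex is marked depends only on the points within $2L^\eps$ of it. Outside a rare event, every hub in $\Ball(q,C_1L)$ is marked.

\begin{lemma}\label{lem:few}
Let $V\subset\Ball(q,2C_1L)$ be a union of $m$ cells. In the homogeneous model, except with probability $\exp(-L^c)$, each cloud has at most $L^{\gamma/4}(1+mL^{-d+1.2\gamma})$ marked points in $V$.
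\end{lemma}

\begin{proof}
We first show that a given cell contains a marked point with probability at most $p=L^{-d+1.2\gamma}$. It contains a crowded point with probability at most $C^K/K!$, which settles short scales by \eqref{eq:K}. At a long scale with $\log L<R^{1/2}$, the cell contains a hub that is not crowded with probability at most $e^{-cR}\le e^{-c\log^2L}$, by Lemma~\ref{lem:short}(b). At a long scale with $\log L>R^{1/\eps}$, we use that a hub has $K$ points within distance $R$. The probability is then at most $(CR^d)^K/K!$, and
\[
R^{dK}\le(\log L)^{d\eps K}\le L^{d^2\eps+o(1)}.
\]
Since $d^2\eps<0.2\gamma$, the bound $p$ holds in all cases.

Split the cells of $V$ into $O(L^{d\eps})$ classes, within each of which these events are independent. Except with probability $\exp(-L^c)$, each class has at most $L^\eps+6mp$ cells with a marked point, and no cell has more than $L^\eps$ points. The total is at most $CL^{(d+2)\eps}(1+mp)$, and $(d+2)\eps<\gamma/4$.
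\end{proof}

\begin{lemma}\label{lem:common}
Outside a rare event, at least $L^{\gamma/2}$ vertices $u$ are hubs and large in both graphs, and satisfy $|x_u-y_u|\le1$ and $x_u,y_u\in\Ball(q,L^{1-2d\eps})$.
\end{lemma}

\begin{proof}
We construct an event in the homogeneous model and transfer it by Lemma~\ref{lem:poisson}. Take the sites $z$ of a grid of spacing $L^{3\eps}$ in $\Ball(q,L^{1-2d\eps}/2)$. There are at least $L^{d-0.004}$ of them. Let $a\in(0,1/4)$ be a small constant. Call a vertex \emph{$z$-tight} if both of its positions lie in $\Ball(z,a)$. Since $s=O(1)$, the number of $z$-tight vertices is Poisson with mean bounded above and below. By \eqref{eq:K}, the event $F_1(z)$ that there are at least $K$ of them has probability at least $L^{-d+\gamma-o(1)}$.

At a short scale, choose $a$ so that $\|v\|_q\le1/2$ for $|v|\le2a$, and let $F_2(z)$ be the sure event. In the original model, $F_1(z)$ and the conclusion of Lemma~\ref{lem:short}(a) make every $z$-tight vertex a hub of both graphs.

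At a long scale, let $F_2(z)$ be the event that, in each cloud, the vertices that are not $z$-tight satisfy the following:
\begin{itemize}
\item at most $R^{d-1}$ of them lie in $\Ball(z,R+a)\setminus\Ball(z,R-a)$;
\item they contain a path that starts in $\Ball(z,R-a)$ and reaches sup distance $2R\ell$ from $z$.
\end{itemize}
On $F_1(z)\cap F_2(z)$, the first property makes every $z$-tight vertex a hub of both graphs, and the second makes it large in both. The two events are independent.

To bound $\Prob_q(F_2(z))$, let $\lambda_2=(\lambda_1+\lambda_c)/2$ and take $a$ with $\lambda_1(1-a)^d\ge\lambda_2$. Suppose first that all vertices may be used. By percolation with connection radius $R-a$, the required path exists in one cloud with probability at least $\theta(\lambda_2)$. Increasing events of a Poisson process are positively correlated, by the Harris--FKG inequality \cite[Theorem 20.4]{LP17}. Applied to the process of pairs $(x_u,y_u)$, this shows that both paths exist with probability at least $\theta(\lambda_2)^2$. The first property fails with probability $O(a)$ by Markov's inequality, and a $z$-tight vertex exists with probability $O(a^d)$. So $\Prob_q(F_2(z))\ge\theta(\lambda_2)^2/2$ for small $a$.

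At either kind of scale, delete the vertices with $|x_u-y_u|>L^\eps$. It is rare that this changes any of the events $F_1(z)\cap F_2(z)$. After the deletion these events are independent, since each depends only on vertices with $|x_u-z|\le CL^{2\eps}$. The expected number that occur is at least $L^{\gamma-0.005}\ge2L^{\gamma/2}$. The Chernoff bound completes the proof.
\end{proof}

\subsection{The test at one scale}

\begin{proposition}\label{prop:test}
There is a constant $c_1>0$ with the following property. Let $L$ be admissible and $Q$ central. Outside a rare event, for every $i$ with $x_i\in Q$:
\begin{enumerate}[(a)]
\item if $i$ is large in both graphs, then $(i,i)$ passes;
\item if $L^3\le|x_j-q|\le\exp(L^{c_1})$, then neither $(i,j)$ nor $(j,i)$ passes.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemmas~\ref{lem:poisson} and~\ref{lem:few}, outside a rare event,
\begin{equation}\label{eq:count}
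\text{each cloud has at most }L^{2\gamma}\text{ marked points in }\Ball(q,C_1L).
\end{equation}
By Lemma~\ref{lem:ruler}(a), this bounds the sizes of both signatures of $i$. By Lemma~\ref{lem:ruler}(b), each vertex $u$ from Lemma~\ref{lem:common} contributes to both signatures. Its contributions differ by at most $2w+|G(x_u)-G(y_u)|\le3w$.

(b) We treat $(i,j)$. The other order is the same with the clouds exchanged. For a set $\calS$ of at most $L^{2\gamma}$ real numbers, let $E_\calS$ be the event that at least $L^{\gamma/2}$ marked $x$-points in $\Ball(q,C_1L)$ have their $G$-value within $5w$ of $\calS$. By \eqref{eq:G}, such points lie in a deterministic union of $m\le CL^{2\gamma+d-1/4}$ cells. Since $3.2\gamma<1/4$, we have $mL^{-d+1.2\gamma}\le1$. Lemma~\ref{lem:few} therefore gives
\begin{equation}\label{eq:ES}
\sup_\calS\Prob_q(E_\calS)\le\exp(-L^c).
\end{equation}

Take $c_1$ small. After discarding a rare event, there are at most $\exp(2dL^{c_1})$ vertices $j$ with $|x_j-q|\le\exp(L^{c_1})$, and all of them have $|x_j-y_j|\le L^\eps$. These include the inside vertices. If $L$ is short, we may also assume that Lemmas~\ref{lem:short} and~\ref{lem:ruler} and the bound \eqref{eq:count} hold at every cell within distance $\min\{10R,\exp(L^{c_1})\}$ of $q$.

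For each $j$ as in (b) we now define a set $\calS_j$, using the outside vertices only.
\begin{itemize}
\item Suppose $L$ is long, or $|x_j-q|\ge10R$. Let $\calS_j$ be the signature of $j$ in the subgraph of $B$ induced by the outside vertices. The signature $\Sigma_B(j)$ depends only on $y$-points within $L+2R$ of $y_j$ at a long scale, and within $3R$ at a short scale. None of these belongs to an inside vertex, so $\calS_j=\Sigma_B(j)$.
\item Suppose $L$ is short and $|x_j-q|<10R$. Let $q'$ be the center of the cell of $x_j$. Let $\calS_j$ consist of the numbers $\|y_v-y_j\|_{q'}$, for the crowded $y$-points $y_v\in\Ball(q',C_1L)$. The inside vertices are too far away to affect this set, so we compute it without them. It has at most $L^{2\gamma}$ elements by \eqref{eq:count}. By Lemmas~\ref{lem:short} and~\ref{lem:ruler}(a), every element of $\Sigma_B(j)$ is within $1$ of it.
\end{itemize}
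If $(i,j)$ passes, then in both cases $|\calS_j|\le L^{2\gamma}$, and Lemma~\ref{lem:ruler}(a) shows that $E_{\calS_j}$ occurs.

Finally, apply Lemma~\ref{lem:poisson} to the events $\bigcup_{\calS\in\alpha}E_\calS$, where $\alpha$ ranges over collections of at most $\exp(2dL^{c_1})$ sets of size at most $L^{2\gamma}$. Its hypothesis holds by \eqref{eq:ES} if $c_1$ is small. Choose $\alpha=\{\calS_j:|\calS_j|\le L^{2\gamma}\}$, or the empty collection if there are too many sets. This shows that it is rare for any $(i,j)$ to pass.
\end{proof}

The admissible scales have gaps, but the ranges in Proposition~\ref{prop:test}(b) bridge them.

\begin{lemma}\label{lem:cover}
There is $M=M(L_0)$, independent of $n$ and $R$, such that every $t\in[M,n]$ satisfies $L^3\le t\le\exp(L^{c_1})$ for some admissible $L$.
\end{lemma}

\begin{proof}
Let $L'$ be the largest power of two not exceeding $t^\eps$. If $L'<R^{1/\eps}$, let $L$ be the largest power of two not exceeding $(L')^{\eps^2}$, which is short. If $L'$ is long and admissible, let $L=L'$. In the remaining case $R^{1/2}\le\log L'\le R^{1/\eps}$, so $R\ge(\log L')^\eps$ is large. Let $L$ be the largest power of two strictly below $\exp(R^{1/2})$. It is long and admissible, and $L\ge\frac12\exp((\log L')^{\eps/2})$. In every case $L\le t^\eps$, and $L\ge\max\{L_0,(\log t)^{1/c_1}\}$ once $t$ is large.
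\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

All values of $S_H$ and $\dist_H$ can be computed in time $O(n^3)$. Each of the $O(\log n)$ scales then takes time $O(n^2L^{4\gamma})$. This proves the bound on the running time.

Fix $b$ and $L_0$. A central cell is \emph{spoiled at scale $L$} if one of the rare events discarded in Lemma~\ref{lem:ruler} (for $L$ short or long) or Proposition~\ref{prop:test} (for $L$ admissible) occurs. Let $V_L$ be the fraction of vertices whose $x$-point lies in such a cell. There are $O(n)$ central cells, and the number of points in each has bounded second moment. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:spoiled}
\E V_L\le Ce^{-L^c/2},\qquad \sum_L\E V_L\le\eta(L_0):=\sum_{k:\,2^k\ge L_0}Ce^{-2^{kc}/2},
\end{equation}
and $\eta(L_0)\to0$ as $L_0\to\infty$.

Call a vertex \emph{anchored} if it is large in both graphs at the smallest long scale, or if there is no long scale. Call it \emph{good} if it is anchored and lies in a central cell that is not spoiled at any scale. By Lemma~\ref{lem:ruler}(c), a good vertex is large in both graphs at every long scale. With high probability $\max_j|x_j|\le n/2$. Proposition~\ref{prop:test} and Lemma~\ref{lem:cover} then show that for every good $i$, with $q$ the center of its cell,
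\begin{equation}\label{eq:good}
(i,i)\text{ is compatible, and }|x_j-q|<M\text{ whenever }(i,j)\text{ or }(j,i)\text{ is compatible.}
\end{equation}

If $R\to\infty$, a vertex in a central cell is anchored with probability $1-o(1)$. Indeed, $\ell=O(R)$ at the smallest long scale. It suffices that, in each cloud, a row of $O(\ell)$ cubes of side $R/(2\sqrt d)$ starting at the vertex is occupied. This fails with probability $O(Re^{-cR^d})$.

\medskip
(i) Let $\mu=\theta(\lambda_1)^2\,\Prob\{|X_1|\le b\}$. By passing to subsequences we may assume that $R$ is bounded or tends to infinity. The constants chosen below do not depend on the subsequence.

We use a law of large numbers. Suppose a property of a vertex depends only on the vertices having a position within a bounded distance of one of its own positions. Resampling one vertex changes the number of vertices with this property by an amount with bounded second moment. By the Efron--Stein inequality, that number has variance $O(n)$.

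If $R$ is bounded, being anchored is such a property. Given the positions of a vertex in a central cell, the other vertices nearby are within $o(1)$ of the homogeneous model in total variation. By the Harris--FKG inequality, the vertex is anchored with probability at least $\theta(\lambda_1)^2-o(1)$. So whether or not $R$ is bounded, the central cells contain at least $(\mu-o_{\Prob}(1))n$ anchored vertices.

For fixed $L$ and bounded $R$, lying in a spoiled cell is also such a property. If $R\to\infty$, a fixed $L$ is eventually short, and only the second case in the proof of Proposition~\ref{prop:test}(b) arises. The discarded events are then again of bounded range, except for failures of Lemma~\ref{lem:short}, which have probability $o(1)$. Thus $V_L\le Ce^{-L^c/2}+o_{\Prob}(1)$ for each fixed $L$. Applying Markov's inequality and \eqref{eq:spoiled} to the scales beyond an arbitrarily large constant, we obtain $\sum_LV_L\le\eta(L_0)+o_{\Prob}(1)$.

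Choose $L_0$ with $\eta(L_0)\le\mu/4$. Then choose $M_1$ so that the fraction of vertices with more than $M_1$ $x$-points within distance $M+d$ is at most $\mu/4+o_{\Prob}(1)$. By \eqref{eq:good}, with high probability at least $\mu n/3$ true pairs are compatible and compete with fewer than $2M_1$ other pairs. Random rounding keeps each of them with probability at least $1/(2M_1)$. The events for $i$ and $i'$ are independent unless $(i,i')$ or $(i',i)$ is compatible. By Chebyshev's inequality, the overlap is at least $\mu/(7M_1)$ with high probability.

\medskip
(ii) Now $R\to\infty$ and $s\to0$. Fix a central cell. For each $j$ with $|x_j-q|<M$, let $\mathbf t(j)$ list the two smallest values of $\|x_j-x_v\|_q$ over $v\ne j$. The vertices attaining these values lie within distance $O_{\Prob}(1)$ of $q$. By Lemma~\ref{lem:short} and $s\to0$, both $\mathbf t_A(j)$ and $\mathbf t_B(j)$ equal $\mathbf t(j)+o_{\Prob}(1)$ for all these $j$.

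In a ball of fixed radius, the probability that two different pairs of points have $\|\cdot\|_q$-lengths within $a$ of each other is $O(a)$. For $i\ne j$, at least one coordinate of $\mathbf t(i)$ and $\mathbf t(j)$ is attained by different pairs, because only one pair contains both $i$ and $j$. Hence the minimum of $|\mathbf t(i)-\mathbf t(j)|$ over distinct vertices within $M$ of $q$ is bounded away from zero in probability. These estimates are uniform over central cells. By \eqref{eq:good}, with probability $1-o(1)$ every good vertex of the cell is assigned its true partner.

Resolving conflicts at most doubles the number of errors. Summing over cells as in \eqref{eq:spoiled} gives
\[
\limsup_{n\to\infty}\E[1-\overlap(\hat\pi,\pi^*)]\le2\Prob\{|X_1|>b\}+2\eta(L_0).
\]
The right side can be made arbitrarily small by choosing first $b$ and then $L_0$. A diagonal argument gives a slowly growing $L_0$ for which the expected error tends to zero. \qed

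\section{Proof for perfect recovery}\label{app:perfect}

Assume the hypotheses of Theorem~\ref{thm:perfect}, so that $r\ge(1+\zeta)r_*$ for a constant $\zeta>0$. Then $r\ge(\log n)^{-1/2}$, $R=n^{1/d-o(1)}$ and $s=o(n^{-1/d})$. With high probability, $|Z_u|\le\log n$ and $|X_u|\le2\sqrt{\log n}$ for all $u$.

\subsection{The seeds}

\begin{lemma}\label{lem:seeds}
If $\tau$ is small enough, then with high probability every seed is matched correctly, and at most $n^{1/5}$ vertices with $|X_i|\le2r$ are not seeds.
\end{lemma}

\begin{proof}
With high probability, every $u$ has degree $n\int_{\Ball(X_u,r)}f+o(R^d)$ in both graphs. So for small $\tau$ and some constant $b$,
\[
\{u:|X_u|\le2r\}\subset V_A\subset V_B\subset\{u:|X_u|\le b\}.
\]
With high probability, Lemma~\ref{lem:short} holds at every cell with $|q|\le(b+1)n^{1/d}$. Its error term is $o(\delta)$, and so is $\max_u|x_u-y_u|$. Thus each $i\in V_A$ is similar to itself, and all seeds are matched correctly.

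The expected number of vertices with another $x$-point within $\delta\log n$ is $O(n\delta^d\log^dn)=n^{0.1+o(1)}$. It therefore suffices to show that, with high probability, no $j$ is similar to an $i$ with $|x_i-x_j|\ge\delta\log n$.

Suppose there is such a pair. Let $\|\cdot\|$ and $\|\cdot\|'$ be the norms attached to the cells of $x_i$ and $x_j$. Put $e=x_i-x_j$, and define $t$ by $t\|e\|=\frac12\log n$. The set
\[
\{z:\|z-x_i-te\|\le t\|e\|/4\}
\]
contains neither $x_i$ nor $x_j$, and it contains a Euclidean ball of radius $c\log n$. With high probability, all such balls in the region considered contain at least $9d$ points. Choose $9d$ vertices $u$ in the set. Each has $S_A(i,u)\le\log n$. By similarity and Lemma~\ref{lem:short}, each has a partner $v(u)$ with
\begin{equation}\label{eq:partner}
|x_{v(u)}-x_j|\le C\log n,\qquad\big|\|x_u-x_i\|-\|x_{v(u)}-x_j\|'\big|\le2\delta .
\end{equation}

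We claim that $v(u)\ne u$. Otherwise $|e|=O(\log n)$, so the two norms differ by $o(\delta)$ on $x_u-x_j$. With $z=x_u-x_i$, convexity of the norm gives
\[
\|x_u-x_j\|-\|x_u-x_i\|=\|z+e\|-\|z\|\ge\frac{\|z\|-\|z-te\|}t\ge\frac{\|e\|}2\ge c\delta\log n,
\]
which contradicts \eqref{eq:partner}.

A loopless directed graph with out-degrees at most one is $3$-colorable. So we can retain $3d$ of the chosen vertices, none of which is the partner of another. Now count such configurations. There are at most $n^2$ choices of $(i,j)$. Each distinct partner other than $i$ and $j$ contributes a factor $O(\log^dn)$ to the expected count. Given these points, each retained $x_u$ must lie in a shell of volume $O(\delta\log^{d-1}n)$. The expected count is at most $n^2\delta^{3d}(\log n)^C=n^{-0.7+o(1)}$, which tends to zero.
\end{proof}

\subsection{Degrees and separating vertices}

We return to the original coordinates. Choose $\beta\in(0,1/(10d))$ with $(1+\zeta)(1-\beta)^2(d-1)\ge d-1+2\beta$, and set
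\[
N(x)=nf(x),\qquad W(x)=N(x)\,r^de^{(1-\beta)r|x|},\qquad N_0=(\log n)^{-(d-2)/2-\beta}.
\]
Call $x$ \emph{inner} if $N(x)\ge n^\beta$, and \emph{outer} if $N_0\le N(x)<n^\beta$. For $|x|\ge1$, the expected number of points of norm at least $|x|$ is of order $N(x)|x|^{d-2}$. So with high probability every $X_i$ is inner or outer.

An outer $x$ has $|x|\ge(1-\beta)\sqrt{2\log n}$. The choice of $\beta$ then gives $W(x)\ge(\log n)^\beta N(x)/N_0$. Using $N$ as the radial variable, we obtain
\begin{equation}\label{eq:outer}
\int_{\text{outer}}\frac{N(x)}{W(x)^2}\,dx\le C(\log n)^{(d-2)/2-2\beta}\int_{N_0}^\infty\Big(\frac{N_0}N\Big)^2dN=C(\log n)^{-3\beta}\to0 .
\end{equation}

Let $\mathcal C(x)=\Ball(x-rx/|x|,\beta r)$. If $|x|\ge2r$, its points have norm at most $|x|-(1-\beta)r$. Otherwise they have norm at most $2r$. In both cases $f\ge cf(x)e^{(1-\beta)r|x|}$ on $\mathcal C(x)$. Moreover, for every $x'$,
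\begin{equation}\label{eq:volume}
\mathrm{vol}\big(\mathcal C(x)\cap(\Ball(x,r)\triangle\Ball(x',r))\big)\ge cr^d\min\{|x-x'|/r,1\}.
\end{equation}
To check this, scale to $r=1$ and put $v=x'-x$. The volume is continuous in $v$ and constant for $|v|\ge3$. It is positive for $v\ne0$, since distinct spheres share no open cap. As $v\to0$ it equals $\int|\langle\xi,v\rangle|\,d\xi+o(|v|)$, where the integral is over a fixed cap and is at least $c|v|$.

Let $\Sep(i,j)$ count the vertices $u\ne i,j$ with $X_u\in\mathcal C(X_i)$ and $A_{iu}\ne A_{ju}$. Given $X_i$ and $X_j$, it is binomial with mean
\begin{equation}\label{eq:mij}
m_{ij}\ge cW(X_i)\min\{|X_i-X_j|/r,1\}.
\end{equation}
Let $F_i$ be the number of $u$ with $A_{iu}\ne B_{iu}$.

\begin{lemma}\label{lem:degree}
With high probability, $|X_u|\le|X_i|-r/2$ implies $\deg_Au>\deg_Ai$, for all $u$ and $i$.
\end{lemma}

\begin{proof}
Let $h(t)$ be the expected degree of a point of norm $t$. For $0\le a\le r$ and $t>0$,
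\[
-\frac d{dt}\int_{t-a}^{t+a}e^{-z^2/2}dz=2e^{-(t^2+a^2)/2}\sinh(ta),\qquad
\int_{t-a}^{t+a}e^{-z^2/2}dz\le\frac2te^{-t^2/2}\sinh(ta).
\]
Slicing the ball into chords parallel to the radial direction gives $-h'(t)\ge te^{-r^2/2}h(t)$. Hence $h(t')\ge e^{crt}h(t)$ whenever $0\le t'\le t-r/2$.

Taking $x'$ far away in \eqref{eq:volume} shows that $h(|x|)\ge cW(x)$. A degree with conditional mean $h$ lies within $h\pm h^{2/3}$ except with probability $2\exp(-h^{1/3}/3)$. This is $o(1/n)$ at inner points and at most $W^{-2}$ at outer points. By \eqref{eq:outer}, with high probability the estimate holds for all vertices. It remains to note that $rt\gg h(t)^{-1/3}$ for $t=|X_i|\ge r/2$. At inner points $rt\ge1/(2\log n)$ and $h\ge n^{\beta/2}$, while at outer points both $rt$ and $h$ diverge.
\end{proof}

\begin{lemma}\label{lem:sep}
With high probability, all $i\ne j$ with $|X_j|>|X_i|-r/2$ satisfy
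\[
\Sep(i,j)>F_i+F_j+n^{1/5}\,\mathbf 1\{|X_i|<2r\}.
\]
\end{lemma}

\begin{proof}
If $A_{iu}\ne B_{iu}$, then $||X_i-X_u|-r|\le\sigma|Z_i-Z_u|$. Count only pairs with $|Z_i|,|Z_u|\le\log n$, which with high probability omits nothing. Given $(X_i,Z_i)$, the count is binomial with mean at most
\begin{equation}\label{eq:flip}
C\sigma(1+|Z_i|)\,r^{d-1}\sup\{N(z):|z|\ge|X_i|-2r\}.
\end{equation}
By the Chernoff bound, with high probability all pairs in the lemma satisfy
\begin{equation}\label{eq:flips}
F_i+F_j\le Cr^{d-1}N(X_i)\,a_{ij}+C\log n,\qquad a_{ij}=\sigma(1+|Z_i|+|Z_j|)e^{3r|X_i|}.
\end{equation}

\emph{Inner $X_i$.} Choose $\omega\to\infty$ with $\omega\sigma=o(n^{-2/d})$. The expected number of pairs with $|X_i-X_j|\le\omega a_{ij}$ is $O(n^2(\omega\sigma)^d)=o(1)$. Also $\omega a_{ij}\le n^{-2/d+o(1)}\le r$ with high probability. By \eqref{eq:mij}, the first term in \eqref{eq:flips} is therefore $O(m_{ij}/\omega)$.

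The expected number of pairs with $X_i$ inner and $|X_i-X_j|\le N(X_i)^{-0.7}$ is at most
\[
C\int_{\text{inner}}N(x)^{2-0.7d}\,dx\le n^{-0.1\beta+o(1)},
\]
because $d\ge3$. So with high probability $m_{ij}\ge N(X_i)^{0.3}n^{-o(1)}$ for all inner $X_i$. This is at least a fixed power of $n$, and at least $n^{0.3-o(1)}$ if $|X_i|<2r$. The Chernoff bound gives $\Sep(i,j)\ge m_{ij}/2$ for all these pairs, and the claim follows.

\emph{Outer $X_i$.} Now $N(X_i)$ and $N(X_j)$ are at most $n^{2\beta}$. By \eqref{eq:flip}, the probability that some $u$ with $N(X_u)\le n^{2\beta}$ has $F_u>0$ is at most $\sigma n^{4\beta+o(1)}+o(1)=o(1)$. So we only need $\Sep(i,j)\ge1$. The expected number of pairs for which this fails is at most
\[
\int_{\text{outer}}N(x)\int_{|x'|>|x|-r/2}N(x')\exp\big(-cW(x)\min\{|x-x'|/r,1\}\big)\,dx'\,dx .
\]
Write $W=W(x)$. In the inner integral, $N(x')\le N(x)e^{r|x|/2}\le Wr^{-d}$. The part with $|x-x'|\le r$ is thus at most $CW^{1-d}\le CW^{-2}$. The remaining part is at most $CWr^{-d}|x|^{d-2}e^{-cW}\le W^{-2}$, since $W\ge(\log n)^\beta$. Now apply \eqref{eq:outer}.
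\end{proof}

\subsection{Proof of Theorem~\ref{thm:perfect}}

Once the rows of $S_A$ and $S_B$ are sorted, each step of the algorithm takes time $O(n)$ per pair $(i,j)$. The total time is $O(n^3)$.

Assume the conclusions of Lemmas~\ref{lem:seeds}--\ref{lem:sep}. Suppose that all matches made so far are correct and that $i$ is processed next. Any other unmatched $j$ has $\deg_Aj\le\deg_Ai$, so $|X_j|>|X_i|-r/2$ by Lemma~\ref{lem:degree}. If $|X_i|\ge2r$, the vertices counted by $\Sep(i,j)$ have norm at most $|X_i|-r/2$, so they are already matched. If $|X_i|<2r$, they have norm at most $2r$, so all but $n^{1/5}$ of them are seeds. The cost of matching $i$ to $j$ is therefore at least
\[
\Sep(i,j)-n^{1/5}\,\mathbf 1\{|X_i|<2r\}-F_j>F_i .
\]
The cost of the correct match is at most $F_i$. So $i$ is matched correctly, and the theorem follows by induction. \qed

\section{Information-theoretic necessary conditions}\label{app:neg}

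This appendix proves Theorem~\ref{thm:neg}. Here $\pi^*$ is again a uniform permutation.

\begin{lemma}\label{lem:aut}
Let $\mathsf{orb}(A)$ be the number of orbits of $\mathrm{Aut}(A)$ on $[n]$. Every estimator satisfies
\[
\E\,\overlap(\hat\pi,\pi^*)\le\frac{\E\,\mathsf{orb}(A)}n,\qquad\Prob\{\hat\pi=\pi^*\}\le\E\frac1{|\mathrm{Aut}(A)|}.
\]
\end{lemma}

\begin{proof}
Let $B^\circ$ be $B$ relabeled by $\pi^*$. The pair $(A,B^\circ)$ is independent of $\pi^*$, and its law is invariant under simultaneous relabeling. Hence, given $(A,B)$, the permutations $\pi$ and $\alpha\circ\pi$ have the same posterior probability for every $\alpha\in\mathrm{Aut}(A)$. This gives the second bound. It also shows that the posterior probability of $\pi^*(j)=\hat\pi(j)$ is at most the reciprocal of the size of the orbit of $\hat\pi(j)$. Summing over $j$ gives the first bound.
\end{proof}

\subsection{Impossibility of partial recovery}

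Suppose $\limsup\lambda\le\lambda_c$, and condition on $X_1=x\ne0$. With $r$ as the unit of length, the points near $x$ are asymptotically dominated by a Poisson process of intensity $\lambda_ce^{-|x|^2/2}<\lambda_c$. By dominated convergence, the probability that the component of vertex $1$ has more than $k$ vertices tends to zero as $n\to\infty$ and then $k\to\infty$. The vertices in components of size at most $k$ form a bounded number of orbits, at most one for each rooted connected graph of that size. So $\E\,\mathsf{orb}(A)=o(n)$, and Lemma~\ref{lem:aut} applies.

Suppose instead that $\sigma n^{1/d}\to\infty$. We allow the estimator to see $(X,Y)$. Fix $M>0$, and for $k\ge2$ let
\[
E_k=\big\{|X_{\pi^*(k)}-X_{\pi^*(1)}|\le\min(\sigma,1),\ |Z_1|\le M,\ |Z_k|\le M\big\}.
\]
On $E_k$, exchange the values $\pi^*(1)$ and $\pi^*(k)$ while keeping $(X,Y)$ fixed. The two new noise vectors have norm at most $M+1$. So the joint density of $(\pi^*,X,Y)$ drops by a factor of at most $e^{(M+1)^2}$, and
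\[
\Prob\{\hat\pi(1)=\pi^*(1),E_k\}\le e^{(M+1)^2}\,\Prob\{\hat\pi(1)=\pi^*(k)\}.
\]
Let $V=\sum_k\mathbf 1_{E_k}$. Summing over $k$ gives $\E[V\mathbf 1\{\hat\pi(1)=\pi^*(1)\}]\le e^{(M+1)^2}$. On $\{|Z_1|\le M\}$ we have $V\to\infty$ in probability, because $n\min(\sigma,1)^d\to\infty$. Therefore $\Prob\{\hat\pi(1)=\pi^*(1)\}\le\Prob\{|Z_1|>M\}+o(1)$. The same bound holds for every index, and $M$ is arbitrary. This proves (i).

\subsection{Impossibility of almost perfect recovery}

If $\lambda=O(1)$, each vertex is isolated in $A$ with probability bounded away from zero. The isolated vertices form one orbit, so Lemma~\ref{lem:aut} applies.

For the noise condition we use \cite[Theorem 4]{WWXY22}: if $d$ is fixed and $\sigma=\sigma_0n^{-1/d}$ for a constant $\sigma_0\in(0,1/2)$, then every estimator based on $(X,Y)$ makes $\Omega(n)$ errors in expectation. Larger $\sigma$ can be simulated by adding noise to $Y$, and $(A,B)$ is a function of $(X,Y)$. This proves (ii).

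\subsection{Impossibility of perfect recovery}

By \cite[Theorem 5]{WWXY22}, if $d$ is fixed and $\sigma=\sigma_0n^{-2/d}$ for a constant $\sigma_0>0$, then every estimator based on $(X,Y)$ errs with probability bounded away from zero. Larger $\sigma$ is handled as before. In the two remaining cases, by Lemma~\ref{lem:aut}, it suffices to find a nontrivial automorphism of $A$ with probability bounded away from zero.

Let $d=2$. Let $V'$ count the pairs of points in the unit disc at distance at most $1/n$. Then $\E V'\ge c$ and $\E(V')^2\le C$. For such a pair, the symmetric difference of the two discs of radius $r$ has area $O(1/n)$. It contains no third point with probability at least $c$, and then exchanging the two vertices is an automorphism. The number $V\le V'$ of pairs with this property satisfies $\Prob\{V>0\}\ge(\E V)^2/\E V^2\ge c$.

Finally, let $r\le(1-\zeta)r_*$ for a constant $\zeta\in(0,1)$. Choose $t$ so that the expected number of points of norm above $t$ is $\log\log n$. Then $t\sim\sqrt{2\log n}$, and $nf=(\log n)^{-(d-2)/2+o(1)}$ at radius $t$. Each such point has conditional expected degree at most
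\[
(\log n)^{-(d-2)/2+o(1)}\,r^de^{rt}\le(\log n)^{-\zeta(d-1)+o(1)}.
\]
With high probability there are at least two such points and all of them are isolated. Exchanging two of them is an automorphism. This proves (iii). \qed

\end{document}
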